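\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\ee{{\mathbb E}}
\def\ca{{\mathcal A}}
\def\cbq{{\mathcal B}_q}
\def\cd{{\mathcal D}}
\def\cf{{\mathcal F}}
\def\cg{{\mathcal G}}
\def\cm{{\mathcal M}}
\def\crz{{\mathcal R}}
\def\lc{L^\infty_{c,s}}
\def\ls{\lesssim}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{\bf Bounded Atoms and Sublinear Operators\\ on Product Hardy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics Subject Classification:} Primary 42B30;
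Secondary 42B25, 42B35, 42C40.\endgraf
{\it Key words and phrases:} product space; Hardy space; bounded atom;
sublinear operator; Calder\'on--Zygmund decomposition; product BMO.}}

\begin{abstract}
Let $p\in(0,1]$. We show that the product Hardy space $H^p$, with any number of
parameters, has an atomic decomposition into $L^\infty$-normalized atoms. For
bounded compactly supported functions with vanishing moments the decomposition
is finite, and for smooth ones the atoms can be taken smooth. Consequently, a
sublinear operator with values in a $q$-quasi-Banach space, $q\in[p,1]$, has a
bounded extension to $H^p$ exactly when it is uniformly bounded on smooth
$(p,\infty,s)$-atoms. This is the endpoint of the criterion of Chang, Yang and
Zhou, which was known for $L^r$-normalized atoms with $r$ finite. With two or
more parameters, rectangular atoms suffice in the criterion if and only if
$q>p$. On products of lines, the atoms may be replaced by mixed derivatives of
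test functions, with no decomposition into particles. This yields a
characterization of product BMO by $L^1$ mean oscillation over open sets.
\end{abstract}

\section{Introduction}

By the theorems of Coifman \cite{co} and Latter \cite{la}, every element of the
classical Hardy space $H^p(\rr^n)$, $p\in(0,1]$, is a sum of multiples of
bounded atoms. The atomic theory on product spaces, due to Chang and Fefferman
\cite{cf1,cf2}, differs in two ways. An atom lives on an open set and is a sum
of particles attached to rectangles; Carleson's example \cite{ca} shows that
single rectangles are not enough. Moreover, the size of an atom is measured in
$L^2$.

A principal use of atoms is to prove that operators are bounded, and here the
choice of exponent matters. Starting from an example of Meyer, Bownik \cite{b}
found a linear functional which is uniformly bounded on the $(1,\infty)$-atoms
of $\rr^n$ and has no bounded extension to $H^1(\rr^n)$. On the other hand, it
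is enough to test an operator on smooth $(p,2)$-atoms, by Yang and Zhou
\cite{yz}, or on continuous $(p,\infty)$-atoms, by Meda, Sj\"ogren and
Vallarino \cite{msv}; see also Ricci and Verdera \cite{rv}. On
$\rr^{n_1}\times\rr^{n_2}$, Chang, Yang and Zhou \cite[Theorem 1.1]{cyz} proved
that it is enough to test a sublinear operator on smooth
$(p,2,s_1,s_2)$-atoms. Bownik, Li, Yang and Zhou \cite{blyz} obtained finite
atomic decompositions and a weighted anisotropic version of this criterion.
Han, Lu and Zhao \cite{hlz} treated $L^r$-normalized product atoms for all
$r\in(1,\infty)$. The same range was reached on products of spaces of
homogeneous type by Han, Li, Pereyra and Ward \cite{hlpw} and, recently, by He,
Yang and Zheng \cite{hyz}.

All these product results leave out $r=\infty$, and we know of no earlier
decomposition of product $H^p$ into $L^\infty$-normalized atoms, even for
$H^1(\rr\times\rr)$. The usual atoms arise by cutting a reproducing formula
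into pieces, an operation which is unbounded on $L^\infty$. Also, the good part
in the product Calder\'on--Zygmund decomposition of \cite{cf2} is controlled
only in $L^2$.

The first aim of this paper is to prove the atomic decomposition and the
boundedness criterion at $r=\infty$, for all $p\in(0,1]$ and any number of
parameters. The second is to decide when the atoms can be simplified further,
either to rectangular atoms or to atoms without particles.

We need some notation. Let $d,n_1,\dots,n_d\in\nn$ and $n=n_1+\dots+n_d$. We
work on $\rr^n=\rr^{n_1}\times\dots\times\rr^{n_d}$, and from now on $H^p$ is
the $d$-parameter Hardy space, defined by the product Littlewood--Paley square
function. A rectangle is a product $R=R_1\times\dots\times R_d$ of
axis-parallel cubes $R_i\subset\rr^{n_i}$, and $\gamma R$ is its concentric
$\gamma$-fold dilate. For an open set $\Omega$ of finite measure, $\cm(\Omega)$
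is the family of maximal dyadic rectangles in $\Omega$. Throughout,
$p\in(0,1]$ and $s=(s_1,\dots,s_d)\in\zz_+^d$ satisfy
$s_i\ge\lfloor n_i(1/p-1)\rfloor$, that is,
\begin{equation}\label{ps}
p(n_i+s_i+1)>n_i,\qquad i=1,\dots,d.
\end{equation}
A compactly supported function $f$ \emph{has vanishing moments} if
$\int_{\rr^{n_i}}f(x)x_i^\alpha\,dx_i=0$ for all $i$, all $|\alpha|\le s_i$ and
almost all values of the other variables. The bounded functions of this kind
form the space $\lc$, and the $C^\infty$ ones form the space $\cd_s$.

\begin{defn}\label{atom}
A function $a$ vanishing outside an open set $\Omega$ of finite measure is a
\emph{$(p,\infty,s)$-atom} if the following hold.
\begin{enumerate}
\item[(A1)] $a=\sum_Ra_R$ unconditionally in $L^2$, where $R$ runs over the
dyadic rectangles in $\Omega$, and each particle $a_R$ is supported in $2R$ and
has vanishing moments. If $d=2$, only rectangles $R\in\cm(\Omega)$ may occur.
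\item[(A2)] $\|\sum_R\theta_Ra_R\|_2\le|\Omega|^{1/2-1/p}$ whenever
$|\theta_R|\le1$ for all $R$.
\item[(A3)] $\|a\|_\infty\le|\Omega|^{-1/p}$, and
$\|a_R\|_\infty\le|\Omega|^{-1/p}$ for all $R$.
\end{enumerate}
The atom is \emph{smooth} if it has only finitely many nonzero particles and
they all belong to $\cd_s$.
\end{defn}

A condition like (A2) is used for flag atoms in \cite{ccllo}. Averaging over
signs, it gives $\sum_R\|a_R\|_2^2\le|\Omega|^{1-2/p}$. Hence
$$\|a\|_r\le|\Omega|^{1/r-1/p}\quad\text{and}\quad
\Big(\sum_R\|a_R\|_r^r\Big)^{1/r}\le|\Omega|^{1/r-1/p}$$
for all $r\in[2,\infty)$ simultaneously. In particular, when $d=2$ our atoms
form a subclass of the $(p,2,s_1,s_2)$-atoms of \cite{cyz}.

For $q\in(0,1]$, a \emph{$q$-quasi-Banach space} $\cbq$ is a complete
quasi-normed space in which $\|\cdot\|_{\cbq}^q$ is subadditive. As in
\cite{cyz,yz}, a map $T$ from a linear space into $\cbq$ is
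\emph{$\cbq$-sublinear} if
$$\|T(\lambda f+\nu g)\|_{\cbq}^q\le|\lambda|^q\|Tf\|_{\cbq}^q
+|\nu|^q\|Tg\|_{\cbq}^q,\qquad \|Tf-Tg\|_{\cbq}\le\|T(f-g)\|_{\cbq}$$
for all $f,g$ and all scalars $\lambda,\nu$. We say that $T$ \emph{extends
boundedly to $H^p$} if it is the restriction of a bounded $\cbq$-sublinear
operator from $H^p$ to $\cbq$. Our main result is the following.

\begin{thm}\label{t1}
Let $q\in[p,1]$ and let $\cbq$ be a $q$-quasi-Banach space.
\begin{enumerate}
\item[\rm(i)] A $\cbq$-sublinear operator $T$ on $\cd_s$ extends boundedly to
$H^p$ if and only if $\sup_a\|Ta\|_{\cbq}<\infty$, where $a$ runs over the
smooth $(p,\infty,s)$-atoms.
\item[\rm(ii)] A $\cbq$-sublinear operator $T$ on $\lc$ extends boundedly to
$H^p$ if and only if $\sup_a\|Ta\|_{\cbq}<\infty$, where $a$ runs over the
$(p,\infty,s)$-atoms in $\lc$.
\end{enumerate}
In both cases the norm of the extension is comparable to the supremum.
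\end{thm}

For $d=2$, part (i) strengthens \cite[Theorem 1.1]{cyz}. Part (ii) involves no
continuity assumption, although its analogue for atoms supported in balls is
false by \cite{b}. Thus the Meyer--Bownik obstruction disappears when atoms may
live on open sets. Theorem \ref{t1} is a consequence of the next result.

\begin{thm}\label{t2}
There is a constant $C$, depending only on $p$, $s$ and $n_1,\dots,n_d$, with
the following properties.
\begin{enumerate}
\item[\rm(i)] Every $(p,\infty,s)$-atom $a$ satisfies $\|a\|_{H^p}\le C$.
\item[\rm(ii)] Every $f\in\lc$ is a finite sum $\sum_k\lambda_ka_k$, where the
$a_k$ are $(p,\infty,s)$-atoms in $\lc$ and
$\sum_k|\lambda_k|^p\le C\|f\|_{H^p}^p$. If $f\in\cd_s$, the atoms can be taken
smooth.
\item[\rm(iii)] Every $f\in H^p$ is the sum in $H^p$ of a series
$\sum_k\lambda_ka_k$, where the $a_k$ are smooth $(p,\infty,s)$-atoms and
$\sum_k|\lambda_k|^p\le C\|f\|_{H^p}^p$.
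\end{enumerate}
\end{thm}

Both theorems are proved in Section 2. The key step is a product
Calder\'on--Zygmund decomposition whose good part is bounded and whose bad part
involves only rectangles inside a set of the expected measure (Lemma
\ref{cz}). To obtain it, we truncate the function and restore the cancellation
of the removed part up to a small error in $L^2$ (Lemma \ref{approx}). We then
truncate the error at half the previous height, and repeat.

We next ask whether one particle is enough. A \emph{rectangular $(p,r,s)$-atom}
is a function $a$ with vanishing moments which is supported in a rectangle $S$
and satisfies $\|a\|_r\le|S|^{1/r-1/p}$.

\begin{thm}\label{t3}
{\rm(i)} If $p<q\le1$, then every $\cbq$-sublinear operator on $\cd_s$ which is
uniformly bounded on the rectangular $(p,\infty,s)$-atoms in $\cd_s$ extends
boundedly to $H^p$.

{\rm(ii)} If $d\ge2$, then for every $p\in(0,1]$ there is a linear operator
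$T:\cd_s\to\ell^p$ which is uniformly bounded on the rectangular
$(p,2,s)$-atoms in $\cd_s$ and does not extend boundedly to $H^p$.
\end{thm}

Part (i) is a finite form of the Sobolev embedding of $H^p$ into a product
Besov space. For scalar-valued operators it corresponds to Frazier's
description \cite{fr} of the dual of $H^p$ of the polydisc. Part (ii) is
Carleson's theorem when $p=1$, and we deduce it from his construction for all
$p$. So open sets are needed in Theorem \ref{t1}(i), for $d\ge2$, precisely
when $q=p$.

On products of lines we can keep the open sets and dispense with the particles.
Put $m_i=s_i+1$ and $\partial^m=\partial_1^{m_1}\cdots\partial_d^{m_d}$.

\begin{thm}\label{t4}
Let $n_1=\dots=n_d=1$. Then, for all $A\in C_c^\infty(\rr^d)$,
\begin{equation}\label{free}
\|\partial^mA\|_{H^p}\le C|\supp A|^{1/p-1/2}\|\partial^mA\|_2.
\end{equation}
Moreover, for $q\in[p,1]$, a $\cbq$-sublinear operator $T$ on $\cd_s$ extends
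boundedly to $H^p$ if and only if there is a constant $C_T$ such that
\begin{equation}\label{test}
\|T(\partial^mA)\|_{\cbq}\le C_T|\supp A|^{1/p}\|\partial^mA\|_\infty
\quad\text{for all }A\in C_c^\infty(\rr^d).
\end{equation}
The least such constant is comparable to the norm of the extension.
\end{thm}

\begin{cor}\label{c1}
Let $n_1=\dots=n_d=1$ and $b\in L^1_{\rm loc}(\rr^d)$. Then
$$\sup_{f\in\cd_s,\ \|f\|_{H^p}\le1}\Big|\int bf\,dx\Big|\sim
\sup_\Omega\,\inf_h\frac1{|\Omega|^{1/p}}\int_\Omega|b-h|\,dx,$$
where $\Omega$ runs over the nonempty bounded open sets, and $h$ over the
functions in $L^1(\Omega)$ with $\partial^mh=0$ in $\Omega$ in the sense of
distributions.
\end{cor}

For $p=1$ and $s=0$, the left side is the product BMO norm of Chang and
Fefferman. Thus product BMO is given by the John--Nirenberg condition, with
open sets in place of intervals and solutions of
$\partial_1\cdots\partial_dh=0$ in place of constants. Theorems \ref{t3} and
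\ref{t4} and Corollary \ref{c1} are proved in Section 3.

\begin{rem}
When $d\ge3$, the particles of an atom may also be grouped according to maximal
rectangles. This preserves (A1), (A2) and the bound on $\|a\|_\infty$. We do
not know whether the $L^\infty$ bound on the grouped particles can be kept as
well, as it is for $d=2$.
\end{rem}

We end with some conventions. We put $\zz_+=\nn\cup\{0\}$, and write
$\|\cdot\|_r$ for the norm of $L^r$, $\ell(I)$ for the side length of a cube
$I$, and $\chi_E$ for the characteristic function of $E$. All sets whose
measure is taken are Borel sets. The notation $f\ls g$ means $f\le Cg$ with $C$
depending only on the dimensions and the fixed exponents, and $f\sim g$ means
$f\ls g\ls f$.

\section{Proofs of Theorem 1.1 and Theorem 1.2}

We first record the known facts that we use. The strong maximal operator
$M_{\rm str}$ is bounded on $L^r$ and on $L^r(\ell^\rho)$ for
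$r,\rho\in(1,\infty)$, by iteration of the Fefferman--Stein inequality. In
particular, if every rectangle $R$ of a countable family $\crz$ satisfies
$|R\cap U|\ge\delta|R|$, then
\begin{equation}\label{halo}
\Big|\bigcup_{R\in\crz}R\Big|\le C_r\delta^{-r}|U|,\qquad r\in(1,\infty).
\end{equation}
For a sequence $c$ indexed by rectangles, let
$W(c)=(\sum_R|c_R|^2|R|^{-1}\chi_R)^{1/2}$. If $c_R=0$ unless $R\subset U$,
then H\"older's inequality gives
\begin{equation}\label{holder}
\|W(c)\|_p\le|U|^{1/p-1/2}\|c\|_{\ell^2}.
\end{equation}

Fix a sufficiently large integer $M>1+\max_is_i$. Let $\varphi$ and $\psi$ be a
real Daubechies scaling function and wavelet of class $C^M$, the moments of
$\psi$ vanishing up to order $M$. They generate the usual orthonormal wavelet
basis on each $\rr^{n_i}$. Tensor products give an orthonormal basis
$\{\psi_R^\nu\}$ of $L^2(\rr^n)$, where $R$ runs over the dyadic rectangles,
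$\nu$ runs over a finite set, and $\supp\psi_R^\nu\subset C_0R$. Let
$c_R(f)=(\sum_\nu|\langle f,\psi_R^\nu\rangle|^2)^{1/2}$. The wavelet
characterization of $H^p$ states that finite sums of wavelets are dense in
$H^p$, and that
\begin{equation}\label{wav}
\|f\|_{H^p}\sim\|W(c(f))\|_p,\qquad f\in L^2,
\end{equation}
one side being finite if and only if the other is. This is the unweighted case
$\dot F^0_{p,2}$ of the multi-parameter Frazier--Jawerth theory; see, for
instance, \cite{bchyy}.

We also use shifted dyadic grids; compare \cite{lpw}. For
$t\in\{\frac13,\frac23\}^{n_i}$, the cubes
$$2^{-k}\big([0,1)^{n_i}+j+(-1)^kt\big),\qquad k\in\zz,\ j\in\zz^{n_i},$$
form a nested system. A \emph{grid} $\cg$ is the family of rectangles obtained
by choosing one such system in each factor. There are $2^n$ grids. In each
coordinate, the endpoints of generation $k$ for the two shifts are at distance
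at least $2^{-k}/3$ from each other and from $0$. Hence:
\begin{enumerate}
\item[(G1)] every rectangle $S$ lies in a rectangle $Q$ of some grid, with
$|Q|\le6^n|S|$;
\item[(G2)] for every grid, each bounded set lies in a rectangle of that grid.
\end{enumerate}

Fix a grid $\cg$. For a cube $I$ of its $i$th system, let $\ee_I$ be the
orthogonal projection of $L^2(\rr^{n_i})$ onto the functions $\chi_IP$, where
$P$ is a polynomial of degree at most $s_i$. By scaling,
\begin{equation}\label{poly}
\|\ee_Ig\|_\infty\ls\frac1{|I|}\int_I|g|.
\end{equation}
Following Alpert \cite{al}, put $\Delta_I=\sum_{I'}\ee_{I'}-\ee_I$, where $I'$
runs over the children of $I$. The $\Delta_I$ are mutually orthogonal
projections whose sum is the identity, and
$$P_Ig:=\sum_{J\subset I}\Delta_Jg=\chi_Ig-\ee_Ig.$$
Let $\{h_I^\mu\}_\mu$ be an orthonormal basis of the range of $\Delta_I$. For
$Q\in\cg$, put $\Delta_Q=\bigotimes_i\Delta_{Q_i}$ and
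$P_Q=\bigotimes_iP_{Q_i}$. By \eqref{poly}, these operators are uniformly
bounded on $L^\infty$. The range of $P_Q$ consists of the $L^2$ functions which
vanish outside $Q$ and have vanishing moments. For a set $U$ of finite measure,
define the closed subspace
$$X(U)=X_\cg(U)=\{u\in L^2:\ \Delta_Qu=0\text{ for all }Q\in\cg
\text{ with }Q\not\subset U\}.$$
It increases with $U$, and $X(Q)$ is the range of $P_Q$.

\begin{lem}\label{embed}
If $u\in X(U)$, then $\|u\|_{H^p}\ls|U|^{1/p-1/2}\|u\|_2$.
\end{lem}

\begin{proof}
We may assume that $|U|^{1/p-1/2}\|u\|_2=1$. Let $b_Q=\|\Delta_Qu\|_2$, so that
$\|W(b)\|_p\le1$ by \eqref{holder}. Fix $\nu$ and omit it from the notation.
For $l\in\zz^d$, let
$$c_R^l=\sum_{Q\in\cg:\ \ell(R_i)=2^{l_i}\ell(Q_i)\text{ for all }i}
\langle\Delta_Qu,\psi_R\rangle.$$
Then $\langle u,\psi_R\rangle=\sum_lc_R^l$, so by \eqref{wav} it suffices to
prove $\sum_l\|W(c^l)\|_p^p\ls1$. Write $|l|=\sum_i|l_i|$ and
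$l_i^+=\max\{l_i,0\}$.

In the $i$th factor, let $\ell(J)=2^{l_i}\ell(I)$. Using Taylor's formula and
the moments of $h_I^\mu$ in the first case, and size bounds in the second, we
have
\begin{equation}\label{entries}
|\langle h_I^\mu,\psi_J\rangle|\ls
\begin{cases}2^{-l_i(n_i/2+s_i+1)},&l_i\ge0,\\ 2^{l_in_i/2},&l_i<0.\end{cases}
\end{equation}
If $l_i\ge0$, this matrix has $O(2^{l_in_i})$ nonzero entries for each $J$ and
$O(1)$ for each $I$. If $l_i<0$, an entry vanishes unless $C_0J$ meets the
boundary of a child of $I$, because $\psi_J$ annihilates polynomials of degree
at most $s_i$. There are then $O(1)$ nonzero entries for each $J$ and
$O(2^{|l_i|(n_i-1)})$ for each $I$. In both cases Schur's test bounds the norm
of the matrix by $C2^{-|l_i|/2}$. Taking tensor products, we get
$\|c^l\|_{\ell^2}\ls2^{-|l|/2}\|u\|_2$.

If $c_R^l\ne0$, then $C_0R$ meets some $Q\subset U$ of the indicated shape, so
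$|(C_0+2)R\cap U|\gtrsim2^{-n|l^+|}|R|$. By \eqref{halo} with $r=2$ and
\eqref{holder},
\begin{equation}\label{first}
\|W(c^l)\|_p\ls2^{2n|l^+|/p-|l|/2}.
\end{equation}

For a second estimate, use \eqref{ps} to choose $r\in(0,p)$ and $\epsilon>0$
with $n_i/r+\epsilon\le n_i+s_i+1$ for all $i$. Given $R$, let
$g=\sum_Q|Q|^{-1/2}b_Q\chi_Q$, where $Q$ runs over the rectangles of the shape
occurring in $c_R^l$. Those which meet $C_0R$ lie in a rectangle containing $R$
of measure at most $C|Q|\prod_i2^{l_i^+n_i}$. Hence, for $x\in R$,
\eqref{entries} gives
\begin{align*}
|R|^{-1/2}|c_R^l|
&\ls\prod_i2^{-l_i^+(n_i+s_i+1)}
\Big(\sum_{Q\cap C_0R\ne\emptyset}(|Q|^{-1/2}b_Q)^r\Big)^{1/r}\\
&\ls2^{-\epsilon|l^+|}[M_{\rm str}(g^r)(x)]^{1/r}.
\end{align*}
For fixed $l$, the shapes of $R$ and $Q$ determine each other. The maximal
inequality in $L^{p/r}(\ell^{2/r})$ therefore yields
$\|W(c^l)\|_p\ls2^{-\epsilon|l^+|}\|W(b)\|_p\le2^{-\epsilon|l^+|}$. A geometric
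mean of this bound and \eqref{first}, with a small weight $\theta>0$ on
\eqref{first}, gives $\|W(c^l)\|_p\ls2^{-\theta|l|/2}$. The lemma follows.
\end{proof}

The next lemma says that an arbitrary function on a set $E$ is close to one
with full product cancellation on a set of comparable measure.

\begin{lem}\label{approx}
For every set $E$ of finite measure there is a set $E^*$ with $|E^*|\ls|E|$
such that, for every $e\in L^2$ vanishing outside $E$,
$$\operatorname{dist}_{L^2}(e,X(E^*))\le\tfrac14\|e\|_2.$$
\end{lem}

\begin{proof}
Let $M_i$ be the maximal operator in the variable $x_i$ over the cubes of the
$i$th system of $\cg$. For $\delta\in(0,1)$, put $E^{(0)}=E$ and
$E^{(i)}=\{M_i\chi_{E^{(i-1)}}>\delta\}$. The weak type $(1,1)$ inequality
gives $|E^{(i)}|\le\delta^{-i}|E|$. We show by induction on $d$ that
\begin{equation}\label{dist}
\operatorname{dist}_{L^2}(e,X(E^{(d)}))\le C\delta^{1/2}\|e\|_2
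\end{equation}
with $C$ independent of $\delta$. It then suffices to fix a small $\delta$ and
take $E^*=E^{(d)}$.

Let $d=1$. The set $E^{(1)}$ is the disjoint union of the maximal cubes $J$
with $|J\cap E|>\delta|J|$, and it contains almost every point of $E$. By
maximality, $|J\cap E|\le2^{n_1}\delta|J|$. The function $v=\sum_JP_Je$ belongs
to $X(E^{(1)})$, and $e-v=\sum_J\ee_Je$. By \eqref{poly} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{one}
\|e-v\|_2^2\ls\sum_J\frac{|J\cap E|}{|J|}\int_J|e|^2\ls\delta\|e\|_2^2.
\end{equation}

Let $d>1$. Write $x=(x_1,x')$ and $E_{x'}=\{x_1:(x_1,x')\in E\}$. For a cube
$I$ of the first system, let $U_I$ be the set of $x'$ such that
$|J\cap E_{x'}|>\delta|J|$ for some cube $J\supset I$ of that system. Then
$I\times U_I\subset E^{(1)}$, and so $|U_I|<\infty$. Put
$$v_I^\mu(x')=\chi_{U_I}(x')\langle e(\cdot,x'),h_I^\mu\rangle,\qquad
v=\sum_{I,\mu}h_I^\mu\otimes v_I^\mu.$$
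For almost every $x'$, the function $v(\cdot,x')$ is the one-parameter
approximation of $e(\cdot,x')$ just constructed. Integrating \eqref{one} in
$x'$ gives $\|e-v\|_2^2\ls\delta\|e\|_2^2$.

Let $U_I'$ be obtained from $U_I$ by the successive enlargements in
$x_2,\dots,x_d$. Then $I\times U_I'\subset E^{(d)}$. Since $v_I^\mu$ vanishes
outside $U_I$, the induction hypothesis provides $u_I^\mu$ in the
$(d-1)$-parameter space $X(U_I')$ with
$\|u_I^\mu-v_I^\mu\|_2^2\ls\delta\|v_I^\mu\|_2^2$. The function
$u=\sum_{I,\mu}h_I^\mu\otimes u_I^\mu$ belongs to $X(E^{(d)})$. By
orthogonality in $x_1$,
$$\|u-v\|_2^2\ls\delta\sum_{I,\mu}\|v_I^\mu\|_2^2\le\delta\|e\|_2^2.$$
This proves \eqref{dist}.
\end{proof}

We now remove the error by iteration. Alternating a truncation with a
correction that gains in $L^2$ is a classical device; it appears in the work of
de Leeuw, Kahane and Katznelson \cite{lkk} on Fourier coefficients of
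continuous functions.

\begin{lem}\label{cz}
Let $f\in L^2$ and $\lambda>0$. There are a set $U$ and a function $b\in X(U)$
such that
$$\|f-b\|_\infty\le2\lambda\quad\text{and}\quad
\|b\|_2^2+\lambda^2|U|\ls\int_{\{|f|>\lambda\}}|f|^2.$$
\end{lem}

\begin{proof}
Let $f_0=f$. Given $f_k$, put $E_k=\{|f_k|>2^{-k}\lambda\}$ and
$e_k=f_k\chi_{E_k}$. Let $b_k$ be the orthogonal projection of $e_k$ onto
$X(E_k^*)$, and put $f_{k+1}=e_k-b_k$. By Lemma \ref{approx},
$\|e_{k+1}\|_2\le\|f_{k+1}\|_2\le\frac14\|e_k\|_2$. Hence
$$\|b_k\|_2\le\|e_k\|_2\le4^{-k}\|e_0\|_2,\qquad
|E_k|\le4^k\lambda^{-2}\|e_k\|_2^2\le4^{-k}\lambda^{-2}\|e_0\|_2^2.$$
Let $U=\bigcup_{k\ge0}E_k^*$ and $b=\sum_{k\ge0}b_k$. Then $b\in X(U)$ and the
second estimate holds. Since $f_k-f_{k+1}=b_k+(f_k-e_k)$ and $f_k\to0$ in
$L^2$, we have $f-b=\sum_{k\ge0}(f_k-e_k)$. The $k$th term is bounded by
$2^{-k}\lambda$, which gives the first estimate.
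\end{proof}

With Lemma \ref{cz} available, we can pass from $L^2$ to $L^\infty$ by
decomposing at increasing heights, in the spirit of the one-parameter argument
of Coifman and Weiss \cite{cw}.

\begin{lem}\label{up}
Every $u\in X(U)\cap L^\infty$ is a finite sum of functions $u_k\in X(U_k)$
with
$$\sum_k|U_k|\,\|u_k\|_\infty^p\ls|U|^{1-p/2}\|u\|_2^p.$$
\end{lem}

\begin{proof}
We may assume that $\|u\|_2^2=|U|>0$. Let $b_0=u$ and $V_0=U$. For $k\ge1$,
Lemma \ref{cz} with $\lambda=2^k$ gives $b_k\in X(V_k)$. For all $k\ge0$ we
then have $\|u-b_k\|_\infty\le2^{k+1}$ and $|V_k|\ls4^{-k}|U|$. Since $u$ is
bounded, $b_k=0$ for large $k$. Take $u_k=b_k-b_{k+1}$ and
$U_k=V_k\cup V_{k+1}$. Then $u=\sum_ku_k$ and
$|U_k|\,\|u_k\|_\infty^p\ls2^{k(p-2)}|U|$, which is summable in $k$.
\end{proof}

Fix a nonnegative $\phi\in C_c^\infty(\rr^n)$ with integral $1$, and put
$\phi_\epsilon=\epsilon^{-n}\phi(\cdot/\epsilon)$.

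\begin{lem}\label{toatom}
Let $0\ne u\in X(U)\cap L^\infty$. Then $u=\lambda a$, where $a$ is a
$(p,\infty,s)$-atom and $0<\lambda\ls|U|^{1/p}\|u\|_\infty$. If $\Delta_Qu\ne0$
for only finitely many $Q$, then $a*\phi_\epsilon$ is a smooth
$(p,\infty,s)$-atom for all small $\epsilon>0$.
\end{lem}

\begin{proof}
Say that $Q\in\cg$ is \emph{attached} to a standard dyadic rectangle $R$ if
$Q\cap R\ne\emptyset$ and $\ell(R_i)=4\ell(Q_i)$ for all $i$. In that case
$Q\subset\frac32R$. Each $Q$ is attached to some $R$, and at most $5^n$
rectangles are attached to a given $R$. Let $\Omega$ be the union of the
interiors of $2R$ over all $R$ to which some $Q\subset U$ is attached. Then
$\Omega$ contains the closure of each $Q\subset U$, so $u$ vanishes almost
everywhere outside $\Omega$. By \eqref{halo}, $|\Omega|\ls|U|$.

We claim that each $Q\subset U$ can be assigned to a dyadic rectangle
$R\subset\Omega$, maximal if $d=2$, in such a way that $Q\subset\frac32R$ and
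\begin{equation}\label{part}
\|u_R\|_\infty\ls\|u\|_\infty,\qquad\text{where }\
u_R=\sum_{Q\text{ assigned to }R}\Delta_Qu.
\end{equation}
If $d\ne2$, assign $Q$ to any rectangle to which it is attached. Then $u_R$ has
at most $5^n$ terms, and \eqref{part} follows.

Let $d=2$. Let $\cf$ consist of the rectangles of $\cg$ which are contained in
a rectangle attached to a member of $\cm(\Omega)$. This family is closed under
passing to subrectangles in $\cg$, and its members have measure at most
$|\Omega|$. It contains every $Q\subset U$: if $Q$ is attached to $R$ and
$R\subset R'\in\cm(\Omega)$, then the rectangle $Q'\in\cg$ with $Q'\supset Q$
and $4\ell(Q_i')=\ell(R_i')$ is attached to $R'$.

We enlarge the two sides in turn, as is customary in applications of Journ\'e's
lemma; see \cite{fe}. Given $I\times J\in\cf$, let $K\supset I$ be the largest
cube with $K\times J\in\cf$. Then let $L\supset J$ be the largest cube with
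$K\times L\in\cf$. The rectangle $K\times L$ is maximal in $\cf$. If $K^+$
denotes the parent of $K$, the class of rectangles leading to a given maximal
$K\times L$ is exactly
$$\{I\times J\in\cg:\ I\subset K,\ J\subset L,\ K^+\times J\notin\cf\}.$$
Let $L_j$ be the maximal subcubes of $L$ with $K^+\times L_j\in\cf$. The sum of
the projections $\Delta_Q$ over this class equals
$$P_K\otimes\Big(P_L-\sum_jP_{L_j}\Big).$$
Since the $L_j$ are disjoint, \eqref{poly} shows that this operator is bounded
on $L^\infty$ with a uniform constant. Being maximal in $\cf$, the rectangle
$K\times L$ is attached to some $R\in\cm(\Omega)$, and we assign its whole
class to one such $R$. Each $R$ receives at most $5^n$ classes. This proves the
claim.

The functions $u_R$ have vanishing moments, are mutually orthogonal, and sum to
$u$. Thus, for $|\theta_R|\le1$,
$$\Big\|\sum_R\theta_Ru_R\Big\|_2\le\|u\|_2\le|\Omega|^{1/2}\|u\|_\infty.$$
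Together with \eqref{part}, this shows that $a=u/\lambda$ is an atom for
$\lambda=C|\Omega|^{1/p}\|u\|_\infty$.

Convolution with $\phi_\epsilon$ preserves vanishing moments and increases
neither the $L^2$ norm nor the $L^\infty$ norm. If only finitely many
$\Delta_Qu$ are nonzero, then for small $\epsilon$ we also have
$\supp(u*\phi_\epsilon)\subset\Omega$ and $\supp(u_R*\phi_\epsilon)\subset2R$
for all $R$. This gives the last assertion.
\end{proof}

We call $|U|^{1-p/2}\|u\|_2^p$ the \emph{cost} of $u\in X_\cg(U)$. By (G1), if
$g\in\lc$ is supported in a rectangle $S$, then $g\in X_\cg(Q)$ for some grid
$\cg$ and some $Q\in\cg$, with cost at most
\begin{equation}\label{cost}
C|S|^{1-p/2}\|g\|_2^p\le C|S|\,\|g\|_\infty^p.
\end{equation}
In particular, $\lc\subset H^p$ by Lemma \ref{embed}. The same estimate shows
that the mollifications of a finite sum of wavelets converge to it in $H^p$.
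Hence $\cd_s$ is dense in $H^p$.

\begin{lem}\label{finite}
Every $f\in\lc$ is a finite sum of functions $u_j\in X_{\cg_j}(U_j)\cap\lc$,
for suitable grids $\cg_j$ and sets $U_j$, with total cost at most
$C\|f\|_{H^p}^p$. If $f$ is continuous, so are the $u_j$.
\end{lem}

\begin{proof}
Assume that $f\ne0$. We first split off terms of arbitrarily small cost, so
that a finite part of the wavelet expansion of $f$ remains.

For $N\in\nn$, let $\Lambda_i$ be the orthogonal projection, in the variable
$x_i$, onto the closed span of the scaling functions of scale $2^N$. Its kernel
is symmetric, vanishes for $|x_i-y_i|>C2^N$, and reproduces polynomials of
degree at most $s_i$. Hence $\Lambda_i$ preserves $\lc$, and also the subspace
of continuous functions in $\lc$. Let
$\emptyset\ne\Gamma\subset\{1,\dots,d\}$. The function
$(\prod_{i\in\Gamma}\Lambda_i)f$ is supported in a rectangle of measure at most
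$C_f\prod_{i\in\Gamma}2^{Nn_i}$, with $C_f$ independent of $N$. Taylor's
formula in each variable $y_i$, $i\in\Gamma$, and the moments of $f$ give
$$\Big\|\Big(\prod_{i\in\Gamma}\Lambda_i\Big)f\Big\|_\infty
\le C_f\prod_{i\in\Gamma}2^{-N(n_i+s_i+1)}.$$
By \eqref{cost} and \eqref{ps}, the cost of this function tends to $0$ as
$N\to\infty$. Fix $N$ so that these $2^d-1$ costs sum to at most
$\|f\|_{H^p}^p$.

It remains to decompose
$$f'=\prod_{i=1}^d(1-\Lambda_i)f=\sum_{R:\ \max_i\ell(R_i)\le2^N}f_R,\qquad
f_R=\sum_\nu\langle f,\psi_R^\nu\rangle\psi_R^\nu.$$
This series converges in $L^2$, and all its terms are supported in one
rectangle. By \eqref{cost}, there is a finite family $\crz$ of rectangles with
$f_R\ne0$ such that $f'-\sum_{R\in\crz}f_R$ has cost at most $\|f\|_{H^p}^p$.

We group the remaining terms as Chang and Fefferman \cite{cf1} do. Let
$\Omega_k=\{W(c(f))>2^k\}$ and
$$\crz_k=\{R\in\crz:\ |R\cap\Omega_k|>|R|/2\ge|R\cap\Omega_{k+1}|\},
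\qquad k\in\zz.$$
These families partition $\crz$. By \eqref{halo}, the union $O_k$ of $\crz_k$
has measure at most $C|\Omega_k|$, and hence
$$\sum_{R\in\crz_k}\|f_R\|_2^2\le2\int_{O_k\setminus\Omega_{k+1}}W(c(f))^2
\ls4^k|\Omega_k|.$$
For each $R\in\crz$, choose by (G1) a grid and a rectangle $Q(R)\supset C_0R$
of that grid with $|Q(R)|\ls|R|$. Let $u_{k,\cg}$ be the sum of $f_R$ over
those $R\in\crz_k$ for which $\cg$ was chosen. Let $U_{k,\cg}$ be the union of
the corresponding $Q(R)$. Then $u_{k,\cg}$ is a continuous function in
$X_\cg(U_{k,\cg})\cap\lc$, and $|U_{k,\cg}|\ls|\Omega_k|$ by \eqref{halo}. By
orthogonality and \eqref{wav}, the total cost of these functions is at most
$C\sum_k2^{kp}|\Omega_k|\ls\|f\|_{H^p}^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(i) For each particle $a_R$, choose by (G1) a grid and a rectangle
$Q(R)\supset2R$ of that grid with $|Q(R)|\ls|R|$. The union $U$ of all the
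$Q(R)$ satisfies $|U|\ls|\Omega|$. The sum of the particles for which $\cg$ was
chosen lies in $X_\cg(U)$, and by (A2) its $L^2$ norm is at most
$|\Omega|^{1/2-1/p}$. Now apply Lemma \ref{embed} to each of these $2^n$ sums.

(ii) Let $0\ne f\in\lc$. By Lemmas \ref{finite} and \ref{up}, there are finite
decompositions $f=\sum_ju_j$ and $u_j=\sum_ku_{j,k}$ with $u_j\in\lc$,
$u_{j,k}\in X_{\cg_j}(U_{j,k})$ and
\begin{equation}\label{total}
\sum_{j,k}|U_{j,k}|\,\|u_{j,k}\|_\infty^p\ls\|f\|_{H^p}^p.
\end{equation}
By (G2), $u_j=P_{Q^j}u_j$ for some $Q^j\in\cg_j$. The operator $P_{Q^j}$ is
bounded on $L^\infty$ and preserves each $X_{\cg_j}(U)$. Replacing $u_{j,k}$ by
$P_{Q^j}u_{j,k}$, we may thus assume that $u_{j,k}\in X_{\cg_j}(Q^j)$, and in
particular that $u_{j,k}\in\lc$. Lemma \ref{toatom} and \eqref{total} now give
the first assertion.

Suppose that $f\in\cd_s$, so that the $u_j$ are continuous. In the grid
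$\cg_j$, let
$$\Pi_N^j=\bigotimes_{i=1}^d\Big(\sum_{\ell(I)=2^{-N}}\ee_I\Big)
=\sum_{Q:\ \min_i\ell(Q_i)>2^{-N}}\Delta_Q.$$
This operator acts separately on cubes of side $2^{-N}$, reproduces constants
on them, and is bounded on $L^\infty$ uniformly in $N$. Therefore the functions
$$g_N=\sum_j\Pi_N^ju_j=\sum_{j,k}\Pi_N^ju_{j,k}$$
converge uniformly to $f$. Each $\Pi_N^ju_{j,k}$ belongs to
$X_{\cg_j}(U_{j,k})\cap X_{\cg_j}(Q^j)$ and involves only finitely many
projections $\Delta_Q$. By Lemma \ref{toatom} and \eqref{total}, for each $N$
and all small $\epsilon$, the function $g_N*\phi_\epsilon$ is a finite
combination $\sum_k\lambda_ka_k$ of smooth atoms with
$\sum_k|\lambda_k|^p\ls\|f\|_{H^p}^p$.

The remainder $\rho=f-g_N*\phi_\epsilon$ belongs to $\cd_s$. It is supported in
a compact set independent of $N$ and of $\epsilon\le1$. Choose $R=[0,2^L)^n$,
$L\in\nn$, so large that the interior $\Omega$ of $2R$ contains this set. Then
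$R\in\cm(\Omega)$, and $\rho$ is $|\Omega|^{1/p}\|\rho\|_\infty$ times a smooth
atom with one particle. Moreover,
$$\|\rho\|_\infty\le\|f-f*\phi_\epsilon\|_\infty+\|f-g_N\|_\infty.$$
Taking $N$ large and then $\epsilon$ small, we make this last coefficient at
most $\|f\|_{H^p}$. This proves (ii).

(iii) By density, $f=\sum_jf_j$ in $H^p$, where $f_j\in\cd_s$ and
$\sum_j\|f_j\|_{H^p}^p\ls\|f\|_{H^p}^p$. Apply (ii) to each $f_j$. By (i), the
resulting series converges to $f$ in $H^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
In both parts, necessity follows from Theorem \ref{t2}(i). Conversely, let
$C_T$ be the supremum in the statement and let $f$ be in the domain of $T$.
The decomposition in Theorem \ref{t2}(ii) is finite, so sublinearity and
$q\ge p$ give
$$\|Tf\|_{\cbq}\le C_T\Big(\sum_k|\lambda_k|^q\Big)^{1/q}
\le C_T\Big(\sum_k|\lambda_k|^p\Big)^{1/p}\ls C_T\|f\|_{H^p}.$$
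Hence $\|Tf-Tg\|_{\cbq}\ls C_T\|f-g\|_{H^p}$ on a dense subspace of $H^p$. As
$\cbq$ is complete, $T$ has a unique continuous extension to $H^p$. The norm
bound and the two sublinearity inequalities pass to the limit.
\end{proof}

\section{Proofs of Theorem 1.3, Theorem 1.4 and Corollary 1.1}

For Theorem \ref{t3} we need two facts about dyadic rectangles.

\begin{lem}\label{pack}
If $\theta>1$ and $\Omega$ has finite measure, then
$\sum_{R\subset\Omega}|R|^\theta\ls|\Omega|^\theta$, the sum being over dyadic
rectangles.
\end{lem}

\begin{proof}
It suffices to bound finite subsums, so we may assume that $\Omega$ is a finite
union of dyadic rectangles. For $d=1$, sum a geometric series inside each
maximal dyadic cube of $\Omega$. For $d>1$, let
$\Omega_I=\{x':I\times\{x'\}\subset\Omega\}$. The induction hypothesis,
Minkowski's inequality and the case $d=1$ give
\begin{align*}
\Big(\sum_{R\subset\Omega}|R|^\theta\Big)^{1/\theta}
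&\ls\Big(\sum_I|I|^\theta|\Omega_I|^\theta\Big)^{1/\theta}\\
&\le\int\Big(\sum_I|I|^\theta\chi_{\Omega_I}(x')\Big)^{1/\theta}dx'
\ls|\Omega|.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{carl}
Let $d\ge2$ and $\epsilon>0$. There is a nonempty finite family $\ca$ of dyadic
rectangles in $[0,1)^n$ such that
$$\Big|\bigcup_{R\in\ca}R\Big|\le\epsilon\sum_{R\in\ca}|R|\quad\text{and}\quad
\sum_{R\in\ca,\ R\subset S}|R|\le|S|\ \text{ for all dyadic rectangles }S.$$
\end{lem}

\begin{proof}
On $\rr\times\rr$ this is Carleson's construction \cite{ca}; see also
\cite[Appendix A]{bchyy}. Start from such a planar family with
$\epsilon/(n_1n_2)$ in place of $\epsilon$. A subfamily carrying at least the
fraction $1/(n_1n_2)$ of $\sum_R|R|$ has $\log_2|R_i|$ constant modulo $n_i$
for $i=1,2$. After a dyadic contraction in each variable, these residues are
$0$. The tree of dyadic subintervals of $[0,1)$ of lengths $2^{-kn_i}$,
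$k\in\zz_+$, is isomorphic to the tree of dyadic subcubes of $[0,1)^{n_i}$, and
the isomorphism preserves measures. Transfer the subfamily by these two
isomorphisms, and take products with the unit cubes of the remaining factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(i) Let $a=\sum_Ra_R$ be a smooth $(p,\infty,s)$-atom. Each particle $a_R$ is
$(2^n|R|/|\Omega|)^{1/p}$ times a rectangular $(p,\infty,s)$-atom in $\cd_s$.
If $T$ is bounded by $C_T$ on such atoms, then Lemma \ref{pack} with
$\theta=q/p$ gives
$$\|Ta\|_{\cbq}^q\ls C_T^q\sum_{R\subset\Omega}(|R|/|\Omega|)^{q/p}\ls C_T^q.$$
So Theorem \ref{t1} applies.

(ii) Fix $\nu$ and write $\psi_R=\psi_R^\nu$. With $\ca$ as in Lemma
\ref{carl}, put
$$T_\ca f=\{|R|^{1/p-1/2}\langle f,\psi_R\rangle\}_{R\in\ca}.$$
By \eqref{wav}, this defines a continuous operator of finite rank from $H^p$ to
$\ell^p$. Let $\sigma=\sum_{R\in\ca}|R|$ and $f=\sum_{R\in\ca}|R|^{1/2}\psi_R$.
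Then $\|T_\ca f\|_{\ell^p}=\sigma^{1/p}$, whereas
$\|f\|_{H^p}\ls\epsilon^{1/p-1/2}\sigma^{1/p}$ by \eqref{holder} and
\eqref{wav}. Thus the norm of $T_\ca$ can be made arbitrarily large.

Let $a$ be a rectangular $(p,2,s)$-atom supported in $S$. For $k\in\zz_+^d$,
let $\ca_k$ consist of those $R\in\ca$ such that $C_0R$ meets $S$ and, for each
$i$, $k_i$ is the least nonnegative integer with
$\ell(R_i)\le2^{k_i}\ell(S_i)$. Each member of $\ca_k$ lies in one of $O(1)$
dyadic rectangles with sides comparable to $2^{k_i}\ell(S_i)$. Therefore
$$\sum_{R\in\ca_k}|R|\ls|S|\prod_i2^{k_in_i}.$$
Consider functions in $L^2(S_i)$ orthogonal to the polynomials of degree at
most $s_i$. The map sending such a function to its wavelet coefficients at the
scales specified by $k_i$ has norm at most $C2^{-k_i(n_i/2+s_i+1)}$. For
$k_i=0$ this is Bessel's inequality. For $k_i>0$ there are $O(1)$ nonzero
coefficients, and Taylor's formula applies. Taking tensor products, we obtain
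$$\Big(\sum_{R\in\ca_k}|\langle a,\psi_R\rangle|^2\Big)^{1/2}
\ls|S|^{1/2-1/p}\prod_i2^{-k_i(n_i/2+s_i+1)}.$$
By H\"older's inequality and \eqref{ps},
\begin{align*}
\|T_\ca a\|_{\ell^p}^p
&\le\sum_k\Big(\sum_{R\in\ca_k}|R|\Big)^{1-p/2}
\Big(\sum_{R\in\ca_k}|\langle a,\psi_R\rangle|^2\Big)^{p/2}\\
&\ls\sum_k\prod_i2^{k_i[n_i-p(n_i+s_i+1)]}\ls1,
\end{align*}
uniformly in $\ca$.

Choose operators $T_j$ of this form with norms at least $4^j$, and let
$Tf=\{2^{-j}T_jf\}_{j\in\nn}$. Every $f\in\cd_s$ is a multiple of a rectangular
atom. Hence $T$ maps $\cd_s$ into $\ell^p$, and it is uniformly bounded on
rectangular $(p,2,s)$-atoms. If $T$ extended boundedly to $H^p$, the density of
$\cd_s$ would give $\|T_j\|\le C2^j$ for all $j$, a contradiction.
\end{proof}

From now on, $n_1=\dots=n_d=1$. Let
$\widehat B(\xi)=\int B(x)e^{-2\pi ix\cdot\xi}\,dx$,
$\omega(\xi)=\prod_i(1+|\xi_i|)$ and
$\|B\|_{(\tau)}=\|\omega^\tau\widehat B\|_2$. The next lemma is a
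Faber--Krahn inequality for mixed smoothness. Its proof is Nash's splitting of
frequencies.

\begin{lem}\label{fk}
Let $0<\sigma<\tau$. If $B\in C_c^\infty(\rr^d)$ vanishes outside a set of
measure at most $\delta$, then
$\|B\|_1\ls\delta^{1/2+\sigma}\|B\|_{(\tau)}$.
\end{lem}

\begin{proof}
Since $\omega^{-\tau/\sigma}$ is integrable, we have
$|\{\omega\le t\}|\le C_1t^{\tau/\sigma}$ for all $t>0$. Also
$\|\widehat B\|_\infty\le\|B\|_1\le\delta^{1/2}\|B\|_2$. By Plancherel's
theorem,
$$\|B\|_2^2\le C_1t^{\tau/\sigma}\delta\|B\|_2^2+t^{-2\tau}\|B\|_{(\tau)}^2.$$
Choose $t$ with $C_1t^{\tau/\sigma}\delta=1/2$. Then
$\|B\|_2\ls\delta^\sigma\|B\|_{(\tau)}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $f=\partial^mA$ and $K=\supp A$. By \eqref{ps}, we can fix $\sigma$ and
$\tau$ with $1/p-1<\sigma<\tau<\min_im_i$.

The wavelet is a finite sum $\psi(x)=\sum_lg_l\varphi(2x-l)$. Since
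$\widehat\varphi(0)\ne0$, the moment conditions on $\psi$ imply that
$\gamma(\xi)=\sum_lg_le^{\pi il\xi}$ satisfies
$|\gamma(\xi)|\ls\min\{1,|\xi|^M\}$. For $j\in\zz^d$, write
$2^{-j}y=(2^{-j_1}y_1,\dots,2^{-j_d}y_d)$ and put
$$B_j(y)=2^{j\cdot m-(j_1+\dots+j_d)/2}\sum_{l\in\zz^d}
g_{l_1}\cdots g_{l_d}\,A\big(2^{-j}(y+l/2)\big).$$
By Plancherel's theorem and $\tau<m_i<M$,
\begin{align}
\sum_j\|B_j\|_{(\tau)}^2
&=\int|\widehat A(\xi)|^2\prod_{i=1}^d\sum_{j_i\in\zz}2^{2j_im_i}
|\gamma(2^{-j_i}\xi_i)|^2(1+2^{-j_i}|\xi_i|)^{2\tau}\,d\xi\notag\\
&\ls\int|\widehat A(\xi)|^2\prod_{i=1}^d|\xi_i|^{2m_i}\,d\xi\ls\|f\|_2^2.
\label{bj}
\end{align}

Let $\Phi(y)=\prod_i\varphi(2y_i)$, and take $\eta\in C_c^\infty(\rr^d)$ equal
to $1$ on $\supp\Phi$. For $R=2^{-j}(k+[0,1)^d)$, a change of variables and
integration by parts give
\begin{equation}\label{coef}
|\langle f,\psi_R\rangle|=\Big|\int B_j(y)\,(\partial^m\Phi)(y-k)\,dy\Big|
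\ls\|\eta(\cdot-k)B_j\|_1.
\end{equation}
Put $e_R=\|\eta(\cdot-k)B_j\|_{(\tau)}$. The inequality
$$\sum_{k\in\zz^d}\|\eta(\cdot-k)B\|_{(\tau)}^2\ls\|B\|_{(\tau)}^2$$
holds for $\tau\in\zz_+$ by the Leibniz rule, and hence for all $\tau\ge0$ by
interpolation. With \eqref{bj}, it gives $\sum_Re_R^2\ls\|f\|_2^2$.

The function $B_j$ is a combination of a bounded number of translates of
$A(2^{-j}\cdot)$, by bounded distances. So, for a suitable constant $C_2\ge1$,
the function $\eta(\cdot-k)B_j$ vanishes outside a set of measure at most
$C\delta_R$, where $\delta_R=|K\cap C_2R|/|C_2R|$. By \eqref{coef} and Lemma
\ref{fk},
$$|\langle f,\psi_R\rangle|\ls\delta_R^{1/2+\sigma}e_R.$$
Since $\sigma>1/p-1$, we can choose $r>1$ with $r(1/p-1/2)<1/2+\sigma$. For
$N\in\zz_+$, the rectangles with $2^{-N-1}<\delta_R\le2^{-N}$ cover a set of
measure at most $C2^{Nr}|K|$, by \eqref{halo}. Thus \eqref{holder} and
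\eqref{wav} give
$$\|f\|_{H^p}^p\ls\sum_{N\ge0}(2^{Nr}|K|)^{1-p/2}\,2^{-Np(1/2+\sigma)}\|f\|_2^p
\ls|K|^{1-p/2}\|f\|_2^p.$$
This is \eqref{free}. As $\|f\|_2\le|K|^{1/2}\|f\|_\infty$, it also shows that
\eqref{test} is necessary.

Conversely, assume \eqref{test}, and let $a=\sum_Ra_R$ be a smooth
$(p,\infty,s)$-atom. Integrate $a_R$ from $-\infty$, $m_i$ times in each
variable $x_i$. The vanishing moments show that $a_R=\partial^mA_R$ with $A_R$
smooth and supported in $2R$. Then $A=\sum_RA_R$ belongs to $C_c^\infty(\rr^d)$,
and $|\supp A|\ls|\Omega|$ by \eqref{halo}. Hence \eqref{test} and (A3) give
$\|Ta\|_{\cbq}\ls C_T$. Theorem \ref{t1} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Denote the left side by $\|b\|_*$ and the right side by $[b]$.

Suppose that $\|b\|_*<\infty$, and let $\Omega$ be a bounded open set. By
\eqref{free},
$$\Big|\int b\,\partial^mA\Big|\ls\|b\|_*|\Omega|^{1/p-1/2}\|\partial^mA\|_2,
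\qquad A\in C_c^\infty(\Omega).$$
The Hahn--Banach and Riesz representation theorems give $v\in L^2(\Omega)$ with
$\|v\|_2\ls\|b\|_*|\Omega|^{1/p-1/2}$ and $\int(b-v)\,\partial^mA=0$ for all
such $A$. Thus $h=b-v$ satisfies $\partial^mh=0$ in $\Omega$, and
$\int_\Omega|b-h|\ls\|b\|_*|\Omega|^{1/p}$. So $[b]\ls\|b\|_*$.

Suppose that $[b]<\infty$. Let $A\in C_c^\infty(\rr^d)$, and let $\Omega$ be a
bounded open set containing $\supp A$. For every admissible $h$ we have
$\int b\,\partial^mA=\int_\Omega(b-h)\,\partial^mA$. Therefore
$$\Big|\int b\,\partial^mA\Big|\le[b]\,|\Omega|^{1/p}\|\partial^mA\|_\infty.$$
Letting $\Omega$ decrease to $\supp A$, we see that the functional
$Tf=\int bf$ satisfies \eqref{test} with $C_T=[b]$. Theorem \ref{t4} then gives
$\|b\|_*\ls[b]$.
\end{proof}

\end{document}
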